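\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\textbf{Isometric immersion of discs with prescribed mean curvature on the boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Db}{\bar D}
\newcommand{\pD}{\partial D}
\begin{document}
\maketitle

\begin{abstract}
Yau asked when a disc of curvature $K>0$ can be isometrically immersed in $\mathbb{R}^3$ with a prescribed mean curvature $h$ along its boundary. For $h>\sqrt K$ we prove that this is possible if and only if some isometric immersion has mean curvature at most $h$ on the boundary. We classify all solutions and identify the obstruction when there are none. The same results hold for negatively curved discs in the Lorentz-Minkowski space $\mathbb{R}^{2,1}$.
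\end{abstract}

\section{Introduction}

A sphere of positive curvature has an isometric embedding in $\mathbb{R}^3$, by the theorem of Nirenberg \cite{Ni} and Pogorelov \cite{Po}, and the embedding is unique up to congruence. A positively curved disc in $\mathbb{R}^3$ can be bent in many ways, so one looks for boundary conditions which select an immersion. Yau proposed to prescribe the mean curvature along the boundary. Accounts of this problem, also called the Neumann problem for positive discs, are given in Hong \cite{Ho2} and Han-Hong \cite{HH}.

The prescribed function $h$ must satisfy $h\geq\sqrt K$, but this is not sufficient. The basic existence theorem is due to Hong \cite{Ho1}. He assumed that the disc has an isometric immersion, with mean curvature $H_0$, and that
\begin{equation}\label{hong}
\frac{h}{\sqrt K}-1>4\max_{\pD}\Big(\frac{H_0}{\sqrt K}-1\Big).
\end{equation}
He then obtained infinitely many solutions, distinguished by a topological index, a finite set of interior points, and a principal direction at one boundary point. To our knowledge, no necessary and sufficient condition for solvability has been given. In this paper we find one, and we describe the whole set of solutions.

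Negative curvature can be treated at the same time, provided the ambient space is $\mathbb{R}^{2,1}=(\mathbb{R}^3,dx_1^2+dx_2^2-dx_3^2)$. Let $g$ be a smooth metric on the closed disc $\Db$ whose curvature $K$ does not vanish. A \emph{realization} of $g$ is an isometric immersion, smooth up to the boundary, into $\mathbb{R}^3$ if $K>0$ and into $\mathbb{R}^{2,1}$ if $K<0$. Congruent realizations are identified. The second fundamental form $S$ has determinant $|K|$, and we choose the normal so that $S>0$. The mean curvature $H=\frac12\operatorname{tr}S$ satisfies $H\geq\sqrt{|K|}$, with equality at the umbilics. Given a smooth function $h>\sqrt{|K|}$ on $\pD$, the problem is to find a realization with
\begin{equation}\label{P}
H=h\quad\text{on }\pD.
\end{equation}
Our main result is:

\begin{thm}\label{t1}
Let $g$ be a smooth metric on $\Db$ with nowhere vanishing curvature, and let $h>\sqrt{|K|}$ be smooth on $\pD$. Problem (\ref{P}) has a solution if and only if there is a realization whose mean curvature $H_0$ satisfies
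\begin{equation}\label{sub}
H_0\leq h\quad\text{on }\pD.
\end{equation}
\end{thm}

\begin{rem}\label{r1}
The assumption $h>\sqrt{|K|}$ cannot be weakened to $h\geq\sqrt{|K|}$. On a cap of the unit sphere, let $h\geq1$ be equal to $1$ on a boundary arc but not on all of $\pD$. Then (\ref{sub}) holds, but there is no solution; see the end of Section 4.
\end{rem}

Suppose a realization has no umbilic on $\pD$. We define its \emph{degree} to be the winding number of its Hopf differential along $\pD$. This is $-2$ times the total index of a principal line field. The sign of the degree decides whether a solution is unique.

\begin{thm}\label{t2}
Under the assumptions of Theorem \ref{t1}, suppose that (\ref{P}) is solvable.

i) If no realization satisfies $H<h$ on $\pD$, then the solution is unique and has negative degree. It is the only realization with $H\leq h$ on $\pD$.

ii) Suppose a realization with second fundamental form $S_0$ satisfies $H_0<h$ on $\pD$. Then every solution has nonnegative degree. Fix $p_0\in\pD$. Given $n\geq0$, points $p_1,\dots,p_n\in D$ (repetitions allowed) and a line $\ell\subset T_{p_0}\Db$, there is exactly one solution such that the zeros of $S-S_0$, counted with their orders, are $p_1,\dots,p_n$, and $\ell$ is the direction of the larger principal curvature at $p_0$. These are all the solutions of degree $n$. They form a space homeomorphic to $\mathbb{R}^{2n}\times S^1$.
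\end{thm}

Theorem \ref{t1} proves solvability from a single comparison surface. Unsolvability can be detected in the same way.

\begin{thm}\label{t3}
Under the assumptions of Theorem \ref{t1}, suppose that $g$ has at least one realization. Then (\ref{P}) has no solution if and only if there is a realization of negative degree with $H>h$ on $\pD$. In that case exactly one such realization has $H-h$ constant on $\pD$.
\end{thm}

\begin{rem}
Some positively curved discs have no realization at all \cite{GR}, and we do not try to characterize them. A realization exists if the disc lies in a positively curved sphere \cite{Ni,Po}. By Chen-Yin \cite[Theorem 1.1]{CY}, one also exists if the disc lies in a complete simply connected surface whose curvature is bounded above by a negative constant.
\end{rem}

For rotational metrics the threshold is explicit. In particular, the factor $4$ in (\ref{hong}) can be replaced by $1$, and by no smaller number.

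\begin{cor}\label{c1}
Let $g=d\rho^2+G(\rho)^2d\theta^2$, $0\leq\rho\leq R$, be a smooth metric on the disc with $K\neq0$ and $G'(R)>-1$. Put
\[
\nu=\frac{\sqrt{|1-G'(R)^2|}}{G(R)},\qquad h_*=\frac12\Big(\nu+\frac{|K(R)|}{\nu}\Big).
\]
For a constant $h>\sqrt{|K(R)|}$, problem (\ref{P}) has no solution if $h<h_*$, exactly one if $h=h_*$, and infinitely many if $h>h_*$.
\end{cor}

Let us comment on the proofs. As in \cite{Ho1}, the Gauss-Codazzi equations and (\ref{P}) are treated as a nonlinear Riemann-Hilbert problem. The complex structure behind these equations was developed by Labourie \cite{La}, following Gromov. For holomorphic functions, the analogues of our theorems belong to the theory of Shnirelman \cite{Sh}, Forstneri\v c \cite{Fo} and Wegert \cite{We}, which serves as a model. Our equation is quasilinear and degenerates as $H\to\infty$. We shrink the boundary circles towards the comparison surface, keeping the Gauss-Codazzi equations fixed, so that a maximum principle of Weyl-Pogorelov type prevents the degeneration. The representation theorem of Bers-Nirenberg \cite{BN} then compares each solution with a finite Blaschke product. This gives compactness without any quantitative gap between $h$ and $H_0$.

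Section 2 contains the reduction and the zero order estimate. In Section 3 we obtain the higher estimates and prove Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are proved in Section 4. The classical linear results which we use are stated in the appendix.

\section{Reduction and zero order estimate}

\subsection{Sketch of proof}

Choose an isothermal coordinate, smooth up to the boundary, so that $\Db=\{|z|\leq1\}$, $p_0=1$ and $g=E|dz|^2$. Put $k=\sqrt{|K|}$. Since $\Db$ is simply connected, the fundamental theorem of surface theory identifies realizations with positive symmetric tensors
\[
S=Hg+\RE(q\,dz^2)
\]
which satisfy the Gauss and Codazzi equations
\begin{equation}\label{GC}
H^2-E^{-2}|q|^2=k^2,\qquad q_{\bar z}=EH_z.
\end{equation}
The positive solutions of the first equation are parametrized by a function $\zeta$ with $|\zeta|<1$:
\begin{equation}\label{par}
H=k\,\frac{1+|\zeta|^2}{1-|\zeta|^2},\qquad q=\frac{2Ek\,\zeta}{1-|\zeta|^2}.
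\end{equation}

\begin{prop}\label{p21}
The Codazzi equation is equivalent to
\begin{equation}\label{eq}
\zeta_{\bar z}-\bar\zeta\,\zeta_z=F(z,\zeta),
\end{equation}
where $F$ is a polynomial in $\zeta,\bar\zeta$ with coefficients in $C^\infty(\Db)$. If $K$ is constant, then $F(z,0)=0$.
\end{prop}

\begin{pf}
Substituting (\ref{par}) in (\ref{GC}) gives
\[
\zeta_{\bar z}+\zeta^2\bar\zeta_{\bar z}-\bar\zeta\zeta_z-\zeta\bar\zeta_z=(1-|\zeta|^2)B,
\]
where
\[
B=\tfrac12(1+|\zeta|^2)(\log k)_z-\zeta\,(\log Ek)_{\bar z}.
\]
The left side is $P-\zeta\bar P$ with $P=\zeta_{\bar z}-\bar\zeta\zeta_z$. Since $|\zeta|<1$, the equation is equivalent to $P=B+\zeta\bar B$.
\end{pf}

From now on, a solution of (\ref{eq}) means a smooth solution on $\Db$ with $|\zeta|<1$. Such solutions correspond bijectively to realizations. Condition (\ref{P}) becomes
\begin{equation}\label{bc}
|\zeta|=r\quad\text{on }\pD,\qquad r=\sqrt{\frac{h-k}{h+k}},
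\end{equation}
where $r$ is smooth and $0<r<1$. Likewise $H\leq h$ means $|\zeta|\leq r$. The degree is the winding number of $\zeta$ along $\pD$. The larger principal curvature has the direction in which $\zeta\,dz^2>0$. Thus, under (\ref{bc}), prescribing $\ell$ is the same as prescribing $\zeta(1)$.

Let $D^{(n)}$ be the space of unordered $n$-tuples of points of $D$. Identifying $D$ topologically with $\mathbb{C}$, and tuples with monic polynomials, we see that $D^{(n)}$ is homeomorphic to $\mathbb{R}^{2n}$. The analytic statement behind our theorems is the following.

\begin{thm}\label{t22}
Let $\zeta_0$ be a solution of (\ref{eq}) with $|\zeta_0|<r$ on $\pD$. Then every solution of (\ref{eq}), (\ref{bc}) has nonnegative degree. For each $n\geq0$, the map
\[
\zeta\longmapsto\big(\text{zeros of }\zeta-\zeta_0,\ \zeta(1)\big)
\]
is a homeomorphism from the solutions of degree $n$ onto $D^{(n)}\times\{|w|=r(1)\}$.
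\end{thm}

We use the continuity method. Put
\[
R_t(z,v)=\bar v\,(\zeta_0)_z+\int_0^1 d_\zeta F(z,\zeta_0+stv)[v]\,ds,
\]
where $d_\zeta F$ is the real differential in the second variable. Let $\gamma=(\tau,t)$ run over the path
\[
\Gamma=\big([0,1]\times\{0\}\big)\cup\big(\{1\}\times[0,1]\big),
\]
and consider
\begin{equation}\label{fam}
\left\{
\begin{aligned}
&v_{\bar z}=\tau\big[(\bar\zeta_0+t\bar v)\,v_z+R_t(z,v)\big],\quad |\zeta_0+tv|<1&&\text{in }\Db,\\
&|v+\tau\zeta_0|=r&&\text{on }\pD.
\end{aligned}
\right.
\end{equation}
At $\gamma=(0,0)$ this asks for a holomorphic function of modulus $r$ on $\pD$. For $\tau=1$ and $t>0$, the first line says exactly that $\zeta_0+tv$ solves (\ref{eq}). So $\gamma=(1,1)$ is our problem, with $v=\zeta-\zeta_0$.

Fix $\alpha\in(0,1)$. Every $C^{1,\alpha}$ solution of (\ref{fam}) is smooth. This follows by repeated use of Lemma \ref{schauder}, applied to $v$ in the interior and to a branch of $\log(v+\tau\zeta_0)$ near a boundary point.

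Since $|\tau\zeta_0|<r$ on $\pD$, the function $v$ does not vanish there, and it has the same winding number as $v+\tau\zeta_0$. Let $\mathcal M_n(\gamma)\subset C^{1,\alpha}(\Db)$ be the set of solutions with winding number $n$. Each $v\in\mathcal M_n(\gamma)$ solves a homogeneous linear equation of the form (\ref{L}). By Lemma \ref{linear} i), it has exactly $n$ zeros, counted with their orders. In particular $\mathcal M_n(\gamma)$ is empty for $n<0$.

It remains to estimate those solutions whose zeros stay away from $\pD$.

\subsection{Zero order estimate}

If $g$ has a realization, there is a function $\varphi\in C^\infty(\Db)$ with
\begin{equation}\label{phi}
\nabla^2\varphi+Kg>0.
\end{equation}
For $K>0$ take $\varphi=0$. For $K<0$, the Hessian of the coordinate $x_3$ of a realization is a nowhere vanishing multiple of $S$, because the normal is timelike. A suitable constant multiple of $x_3$ then satisfies (\ref{phi}). We fix one such $\varphi$.

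\begin{prop}\label{zero}
For every $h_1$ there is $\beta<1$, depending only on $g$, $\varphi$ and $h_1$, such that every realization with $H\leq h_1$ on $\pD$ satisfies $|\zeta|\leq\beta$ on $\Db$.
\end{prop}

\begin{pf}
By (\ref{par}), it suffices to bound $T=\operatorname{tr}S$ at a maximum point of $\log T+\varphi$. We may assume that this point is interior and that $T$ is large there. Write $\kappa=|K|=\det S$, and choose an orthonormal frame in which $S$ is diagonal at the point, with eigenvalues $\lambda_1\geq\lambda_2$. Then
\begin{equation}\label{z1}
\lambda_1-\lambda_2\geq\frac T2,\qquad\lambda_2\leq\frac CT,\qquad |T_i|=T|\varphi_i|\leq CT.
\end{equation}
By the Codazzi equation we may put $a=S_{22;1}=S_{12;2}$ and $b=S_{11;2}=S_{12;1}$. Differentiating $\det S=\kappa$ once gives
\[
(\lambda_1-\lambda_2)\,a=\kappa_1-\lambda_2T_1,\qquad
(\lambda_1-\lambda_2)(T_2-b)=\kappa_2-\lambda_2T_2.
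\]
Hence
\begin{equation}\label{z2}
|a|+|b-T_2|\leq C/T.
\end{equation}
Next apply the Laplacian to $\det S=\kappa$, and use the identity $\Delta S=\nabla^2T+K(2S-Tg)$ for Codazzi tensors. The result is
\[
\lambda_2T_{11}+\lambda_1T_{22}
=\Delta\kappa+K(\lambda_1-\lambda_2)^2+4a^2-2aT_1+4b^2-2bT_2.
\]
Since $(\lambda_1-\lambda_2)^2=T^2-4\kappa$, it follows from (\ref{z1}) and (\ref{z2}) that the right side is at least $KT^2+2T_2^2-C$. Also $(\lambda_2T_1^2+\lambda_1T_2^2)/T\leq C+T_2^2$. At the maximum point we therefore have
\begin{align*}
0&\geq T\big[\lambda_2(\log T+\varphi)_{11}+\lambda_1(\log T+\varphi)_{22}\big]\\
&\geq T\big[\lambda_2(\varphi_{11}+K)+\lambda_1(\varphi_{22}+K)\big]-C\ \geq\ \varepsilon T^2-C,
\end{align*}
with $\varepsilon>0$ given by (\ref{phi}). This bounds $T$.
\end{pf}

\begin{cor}\label{c24}
There are $\beta<1$ and $C$ such that every solution of (\ref{fam}), for every $\gamma\in\Gamma$, satisfies
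\begin{equation}\label{ineq}
|\zeta_0+tv|\leq\beta,\qquad |v_{\bar z}|\leq\beta|v_z|+C|v|.
\end{equation}
\end{cor}

\begin{pf}
The function $\zeta_0+tv$ solves (\ref{eq}). If $t>0$, then $\tau=1$, and on $\pD$ we have $|\zeta_0+tv|=|(1-t)\zeta_0+t(\zeta_0+v)|\leq r$. The same bound holds for $t=0$. Proposition \ref{zero} gives the first inequality. The second follows, since $|R_t(z,v)|\leq C|v|$ when $|\zeta_0+tv|<1$.
\end{pf}

\section{H\"older and higher order estimates}

\begin{prop}\label{comp}
Fix $n\geq0$ and a compact set $Q\subset D$. The set of pairs $(\gamma,v)$ such that $v\in\mathcal M_n(\gamma)$ has all its zeros in $Q$ is compact in $\Gamma\times C^\infty(\Db)$.
\end{prop}

\begin{pf}
Extend $r$ to a smooth function on $\Db$ with $r>|\zeta_0|$. For each $z$, the disc $\{w:|w+\tau\zeta_0(z)|\leq r(z)\}$ contains the origin in its interior. Let $N_z$ be its Minkowski functional, and put
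\[
\Theta_z(w)=N_z(w)\frac{w}{|w|},\qquad\Theta_z(0)=0.
\]
The maps $\Theta_z$ preserve orientation, are positively homogeneous of degree one, and are smooth in $(z,w)$ for $w\neq0$. They are bi-Lipschitz, uniformly in $z$ and $\tau$, and their derivatives with respect to $z$ are $O(|w|)$.

The function $V(z)=\Theta_z(v(z))$ is Lipschitz. It has the same zeros and winding number as $v$, and $|V|=1$ on $\pD$. By (\ref{ineq}), the differential of $v$ at any point is $M+O(|v|)$, where $M$ is either zero or an orientation preserving linear map of dilatation at most $(1+\beta)/(1-\beta)$. Away from the zeros, the differential of $V$ is $d\Theta_z\circ M+O(|v|)$. Consequently
\[
|V_{\bar z}|\leq\beta'|V_z|+C'|V|
\]
with uniform constants $\beta'<1$ and $C'$.

By Lemma \ref{rep}, $V=e^\sigma(f\circ\chi)$, where $\sigma,\chi,\chi^{-1}$ are bounded in a fixed H\"older norm and $\RE\sigma=0$ on $\pD$. The holomorphic function $f$ has modulus one on $\pD$, so it is a Blaschke product of degree $n$. Its zeros lie in $\chi(Q)$. This set keeps a uniform distance from $\pD$, by the H\"older bound for $\chi^{-1}$. Hence $f$ is uniformly Lipschitz. It follows that $V$, and then $v$, is bounded in $C^{\alpha'}(\Db)$ for some uniform $\alpha'>0$.

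The coefficient $\mu=\tau(\bar\zeta_0+t\bar v)$ and the term $\tau R_t(z,v)$ in (\ref{fam}) are now bounded in $C^{\alpha'}$. Lemma \ref{schauder} gives interior $C^{1,\alpha'}$ bounds. In a neighbourhood of uniform size of any boundary point, there is a uniformly bounded branch $w=\log(v+\tau\zeta_0)$. For this branch $w_{\bar z}-\mu w_z$ is bounded in $C^{\alpha'}$, and $\RE w=\log r$ on $\pD$. So Lemma \ref{schauder} applies there too. Repeating the argument bounds all derivatives of $v$.

Any limit of such solutions satisfies $|\zeta_0+tv|\leq\beta$, solves (\ref{fam}), and has winding number $n$. Its $n$ zeros are limits of zeros, by stability of the local degree, so they lie in $Q$.
\end{pf}

\begin{prop}\label{homeo}
Let $n\geq0$. The set of $\gamma$ with $\mathcal M_n(\gamma)\neq\emptyset$ is open in $\Gamma$. For each such $\gamma$, the map
\[
\Phi:\mathcal M_n(\gamma)\to D^{(n)}\times S^1,\qquad
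\Phi(v)=\Big(\text{zeros of }v,\ \frac{v(1)}{|v(1)|}\Big),
\]
is a homeomorphism.
\end{prop}

\begin{pf}
Write the boundary condition as $|v+\tau\zeta_0|^2=r^2$. The linearization of (\ref{fam}) at $v\in\mathcal M_n(\gamma)$ has the form
\[
\dot v\longmapsto\big(L\dot v,\ 2\RE(\bar\omega\dot v)|_{\pD}\big),\qquad\omega=v+\tau\zeta_0,
\]
with $L$ as in (\ref{L}). By Lemma \ref{linear} iii), it is surjective and has a kernel of dimension $2n+1$. The implicit function theorem gives the first assertion. It also shows that $\mathcal M_n(\gamma)$ is a manifold of dimension $2n+1$.

Next we show that $\Phi$ is injective. Let $\Phi(v_1)=\Phi(v_2)$ and $d=v_1-v_2$. Subtracting the equations, we see that $d$ solves a homogeneous equation of the form (\ref{L}). Put $w_j=v_j+\tau\zeta_0$. On $\pD$ we have $|w_1|=|w_2|$, and so
\begin{equation}\label{line}
\frac{d^2}{-w_1w_2}=2-2\RE\frac{w_1}{w_2}\in[0,\infty).
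\end{equation}
The winding number of $-w_1w_2$ is $2n$. Since $v_1$ and $v_2$ have the same zeros with the same orders, $d$ has at least $n$ interior zeros. Moreover $d(1)=0$, because each ray from the origin meets the circle $|w+\tau\zeta_0(1)|=r(1)$ only once. If $d\not\equiv0$, Lemma \ref{linear} ii) would give $2n+1\leq2n$. Hence $v_1=v_2$.

The map $\Phi$ is continuous, by stability of the local degree. It is therefore open, by invariance of domain. It is proper by Proposition \ref{comp}, so its image is also closed. As the target is connected, $\Phi$ is a homeomorphism.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t22}]
We have seen that negative degrees do not occur. Fix $n\geq0$. If $\psi$ is holomorphic with $\RE\psi=\log r$ on $\pD$, then $z^ne^\psi\in\mathcal M_n(0,0)$. So the set of $\gamma$ with $\mathcal M_n(\gamma)\neq\emptyset$ is nonempty and open. For each $\gamma$ in this set, Proposition \ref{homeo} provides a solution with all its zeros at the origin. By Proposition \ref{comp}, the set is then closed. Thus it contains $(1,1)$, and Proposition \ref{homeo} for $\gamma=(1,1)$ is the assertion.
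\end{pf}

To allow equality in (\ref{sub}), we need one perturbation.

\begin{lem}\label{lower}
Let $\zeta_1$ solve (\ref{eq}) with $|\zeta_1|\leq r$ on $\pD$. Assume either that $|\zeta_1|\not\equiv r$ on $\pD$, or that $|\zeta_1|\equiv r$ and $\zeta_1$ has nonnegative degree. Then some solution $\zeta_0$ of (\ref{eq}) satisfies $|\zeta_0|<r$ on $\pD$.
\end{lem}

\begin{pf}
In the first case, choose a finite union $I\neq\pD$ of disjoint closed arcs on which $\zeta_1\neq0$, and whose interior contains the set $\{|\zeta_1|=r\}$. Extend $\zeta_1|_I$ to a smooth nowhere vanishing function $\omega$ on $\pD$ with winding number zero. In the second case take $I=\pD$ and $\omega=\zeta_1$.

By Lemma \ref{linear} iii) and the implicit function theorem, for small $\varepsilon>0$ there are solutions $\zeta_\varepsilon=\zeta_1+O(\varepsilon)$ of (\ref{eq}) in $C^{1,\alpha}$ with
\[
\RE\big(\bar\omega(\zeta_\varepsilon-\zeta_1)\big)=-\varepsilon\quad\text{on }\pD.
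\]
They are smooth by Lemma \ref{schauder}, applied near $\pD$ to $\bar\omega\zeta_\varepsilon$ after extending $\omega$. On $I$ we have $|\zeta_\varepsilon|^2=|\zeta_1|^2-2\varepsilon+O(\varepsilon^2)<r^2$. On the closure of $\pD\setminus I$, the inequality $|\zeta_1|<r$ persists for small $\varepsilon$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t1}]
Necessity is clear. Assume (\ref{sub}). If $H_0\equiv h$ on $\pD$, we already have a solution. Otherwise Lemma \ref{lower} and Theorem \ref{t22} produce one.
\end{pf}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

\begin{pf}[Proof of Theorem \ref{t2}]
By (\ref{par}), $S-S_0$ and $\zeta-\zeta_0$ vanish at the same points and to the same orders. So ii) is Theorem \ref{t22}.

In case i), Lemma \ref{lower} shows that every realization with $H\leq h$ on $\pD$ solves (\ref{P}) and has negative degree. Let $\zeta_1,\zeta_2$ be two of them. Their difference $d$ solves a homogeneous equation of the form (\ref{L}), and it satisfies (\ref{line}) with $w_j=\zeta_j$. The winding number of $-\zeta_1\zeta_2$ is negative. Hence $d\equiv0$, by Lemma \ref{linear} ii).
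\end{pf}

For Theorem \ref{t3} we must pass to a limit in which no comparison surface is available. The degree may drop in such a limit, so we use weak convergence.

\begin{prop}\label{closed}
If (\ref{P}) is solvable with boundary value $h+c$ for every constant $c>0$, then it is solvable with boundary value $h$.
\end{prop}

\begin{pf}
Let $r_c$ correspond to $h+c$ as in (\ref{bc}), for $0\leq c\leq1$. Extend $r_c$ to a positive function on $\Db$, smooth in $(z,c)$. Apply Theorem \ref{t22}, with a solution for $h+c/2$ as $\zeta_0$. For each $c>0$ this gives a solution $\zeta_c$ of degree zero with $|\zeta_c|=r_c$ on $\pD$. By Proposition \ref{zero}, $|\zeta_c|\leq\beta<1$ uniformly.

By (\ref{eq}), the function $V=\zeta_c/r_c$ satisfies $|V_{\bar z}|\leq\beta|V_z|+C$. In terms of the Jacobian $J(V)=|V_z|^2-|V_{\bar z}|^2$, this gives
\begin{equation}\label{dist}
|\nabla V|^2\leq C_1J(V)+C_2.
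\end{equation}
On $\pD$, $V$ has modulus one and winding number zero. Hence $\int_DJ(V)=0$, and $\zeta_c$ is bounded in $W^{1,2}(D)$.

Along a sequence $c\to0$, the functions $\zeta_c$ converge weakly in $W^{1,2}$ and almost everywhere to some $\zeta$. This limit satisfies $|\zeta|\leq\beta$ and (\ref{eq}) almost everywhere, and its trace satisfies (\ref{bc}). Thus $V=\zeta/r_0$ satisfies (\ref{dist}) and has a trace of modulus one. We show that $V$ is H\"older continuous on $\Db$.

Let $B_\rho$ be either a disc of radius $\rho$ in $D$, or a half-disc centred at a boundary point, in a conformal coordinate which straightens $\pD$. Put $e(\rho)=\int_{B_\rho}|\nabla V|^2$. We claim that for almost every small $\rho$,
\begin{equation}\label{iso}
\Big|\int_{B_\rho}J(V)\Big|\leq C\rho\,e'(\rho).
\end{equation}
For a disc this follows from Stokes' theorem and Wirtinger's inequality.

For a half-disc, fix a small absolute constant $\delta>0$. Take $\rho$ so small that $e(\rho)\leq\delta$ for all centres. If $\rho e'(\rho)\geq\delta$, then (\ref{iso}) is immediate. Otherwise use polar coordinates $(s,\theta)$, $0\leq\theta\leq\pi$. For almost every such $\rho$, the function $V(\rho,\cdot)$ has modulus one at both ends, and $\int_0^\pi|V_\theta|^2d\theta\leq\rho e'(\rho)<\delta$. We can therefore write
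\[
V(\rho,\theta)=V(\rho,0)\,e^{w(\theta)},\qquad w(0)=0,\quad\RE w(\pi)=0,\quad
\|w\|^2_{W^{1,2}}\leq C\rho e'(\rho).
\]
Define $W=V$ on $B_\rho$,
\[
W(s,\theta)=V(\rho,0)\,e^{(2-s/\rho)w(\theta)}\quad\text{for }\rho\leq s\leq2\rho,
\]
and $W=V(\rho,0)$ on the rest of $D$. Then $W\in W^{1,2}(D)$ has a trace of modulus one, and its energy outside $B_\rho$ is at most $C\rho e'(\rho)$. So $|\int_DJ(W)|\leq C\delta<\pi$. By Lemma \ref{integer}, $\int_DJ(W)=0$, and (\ref{iso}) follows.

From (\ref{dist}) and (\ref{iso}) we get $e(\rho)\leq C_3\rho e'(\rho)+C_4\rho^2$, with $C_3\geq1$. Integration gives $e(\rho)\leq C\rho^{1/C_3}$, first for half-discs and then for discs. By Morrey's Dirichlet growth theorem, $V$ is H\"older continuous on $\Db$.

Now Lemma \ref{schauder}, applied repeatedly to $\zeta$ in the interior and to $\log\zeta$ near $\pD$, shows that $\zeta$ is smooth.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t3}]
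Suppose a realization of negative degree has boundary mean curvature $h'>h$. By Theorem \ref{t2} ii), no realization has $H<h'$ on $\pD$. In particular (\ref{P}) has no solution.

Conversely, suppose (\ref{P}) has no solution. Consider the set of $c\geq0$ for which the problem with boundary value $h+c$ is solvable. Since $g$ has a realization, Theorem \ref{t1} shows that this set is a nonempty half-line. By Proposition \ref{closed} it has the form $[c_*,\infty)$, and so $c_*>0$. No realization has $H<h+c_*$ on $\pD$, for otherwise Theorem \ref{t1} would allow a smaller $c$. By Theorem \ref{t2} i), the solution for $h+c_*$ is unique and has negative degree. For $c>c_*$, all solutions have nonnegative degree, by Theorem \ref{t2} ii).
\end{pf}

\begin{pf}[Proof of Corollary \ref{c1}]
The surface of revolution
\[
\Big(G\cos\theta,\ G\sin\theta,\ \int_0^\rho\sqrt{|1-G'^2|}\Big)
\]
is a realization. Its principal curvatures on the boundary are $\nu$ and $|K(R)|/\nu$, so $H=h_*$ there. For $h>h_*$, apply Theorem \ref{t2} ii). If $h\leq h_*$, the boundary has no umbilics. It is a line of curvature, so the degree is $-2$. Theorem \ref{t2} then settles the case $h=h_*$, and Theorem \ref{t3} the case $h<h_*$.
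\end{pf}

Finally we justify Remark \ref{r1}. There $F(z,0)=0$, so Lemma \ref{rep} applies to any solution $\zeta$ of (\ref{eq}). If $H=1$ on a boundary arc, the holomorphic factor of $\zeta$ vanishes on an arc, and hence identically. Then $H\equiv1$.

\section{Appendix}

We state here the classical results used above. Consider the operator
\begin{equation}\label{L}
Lv=v_{\bar z}-\mu v_z-av-b\bar v,\qquad\mu,a,b\in C^\infty(\Db),\quad|\mu|<1.
\end{equation}

\begin{lem}\label{linear}
Let $v\in C^\infty(\Db)$ in i) and ii) satisfy $Lv=0$ and $v\not\equiv0$.

i) The zeros of $v$ in $D$ are isolated and of finite order. The order of a zero equals its local degree.

ii) Let $\Lambda:\pD\to\mathbb{C}\setminus\{0\}$ be smooth, with winding number $m$, and suppose $v^2/\Lambda\in[0,\infty)$ on $\pD$. Then the numbers $N_D$, $N_{\pD}$ of interior and boundary zeros, counted with their orders, are finite, and
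\[
2N_D+N_{\pD}=m.
\]

iii) Let $\omega:\pD\to\mathbb{C}\setminus\{0\}$ be smooth, with winding number $n\geq0$. Then $v\mapsto(Lv,\RE(\bar\omega v)|_{\pD})$ maps $C^{1,\alpha}(\Db;\mathbb{C})$ onto $C^\alpha(\Db;\mathbb{C})\times C^{1,\alpha}(\pD;\mathbb{R})$. Its kernel has real dimension $2n+1$.
\end{lem}

A diffeomorphism of $\Db$ solving the Beltrami equation reduces these statements to the case $\mu=0$, which is treated in Vekua \cite[Chapters III, IV]{Ve}. For even $m$, the condition in ii) is a usual Riemann-Hilbert condition of index $m/2$. For odd $m$, one first pulls back by $z\mapsto z^2$.

\begin{lem}[Bers-Nirenberg \cite{BN}]\label{rep}
Let $V$ be Lipschitz on $\Db$, with $|V_{\bar z}|\leq\beta|V_z|+A|V|$ almost everywhere, where $\beta<1$. Then $V=e^\sigma(f\circ\chi)$. Here $\chi$ is an orientation preserving homeomorphism of $\Db$, the function $f$ is holomorphic in $D$ and continuous on $\Db$, and $\RE\sigma=0$ on $\pD$. The $C^{\alpha'}$ norms of $\sigma$, $\chi$ and $\chi^{-1}$ are at most $C$, where $\alpha'>0$ and $C$ depend only on $\beta$ and $A$.
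\end{lem}

This normalization is obtained from the standard theory of the Beltrami equation \cite{AIM} as follows. Write $V_{\bar z}=\mu V_z+aV$ with measurable $|\mu|\leq\beta$ and $|a|\leq A$. Extend $\mu$ and $a$ by zero, and solve $(\sigma_0)_{\bar z}-\mu(\sigma_0)_z=a$, $\sigma_0(0)=0$, with $\nabla\sigma_0$ bounded in $L^p$ for some $p>2$. Let $\chi$ be a quasiconformal self-map of $D$ with coefficient $\mu$ and $\chi(0)=0$. Then $e^{-\sigma_0}V$ is a holomorphic function of $\chi$. Put $\sigma=\sigma_0-\psi\circ\chi$, where $\psi$ is holomorphic, $\IM\psi(0)=0$, and $\RE\psi=\RE\sigma_0\circ\chi^{-1}$ on $\pD$. The H\"older bounds follow from the theorems of Mori and Privalov.

\begin{lem}\label{schauder}
Let $U$ be the intersection of $\Db$ with an open disc, and let $j\geq0$, $0<\alpha<1$. Suppose a bounded function $w\in W^{1,2}(U)$ satisfies $w_{\bar z}-\mu w_z=f$, with $\mu,f\in C^{j,\alpha}(U)$ and $|\mu|\leq\beta<1$. Suppose also that $\RE w$ is of class $C^{j+1,\alpha}$ on $U\cap\pD$. Then $w\in C^{j+1,\alpha}(U')$ for each compact $U'\subset U$. Its norm is bounded in terms of $U$, $U'$, $j$, $\alpha$, $\beta$, $\sup|w|$ and the norms of the data.
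\end{lem}

Indeed, the equation expresses $\nabla\IM w$ in terms of $\nabla\RE w$. Eliminating $\IM w$ gives a uniformly elliptic equation of divergence form for $\RE w$, to which the Schauder theory applies \cite[Chapters 6, 8]{GT}.

\begin{lem}[Boutet de Monvel-Gabber; see \cite{BGP,BrN}]\label{integer}
If $W\in W^{1,2}(D;\mathbb{C})$ has a trace of modulus one, then $\int_DJ(W)\in\pi\mathbb{Z}$.
\end{lem}

\end{document}
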